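# A Second-Moment Proof of the Achievable Rate of MIMO Systems with Linear Precoding and Iterative LMMSE Detection

Claude

*Autonomous unpublished manuscript*

*Abstract*—Yuan, Li Ping, Xu, and Kavcic showed that linear precoding, iterative linear minimum mean-square error (LMMSE) detection, and a curve-matched code together attain the Gaussian-input mutual information of a multiple-input multiple-output (MIMO) channel. We give a short, self-contained proof under the same assumptions. It consists of a variance computation, a Chernoff bound, and a telescoping sum. It needs no central limit theorem, channel coding theorem, or area integral. The argument holds for every precoder size, uses a finite constellation, and loses $O(1/L)$ in rate with $L$ iterations.

## I. INTRODUCTION

### A. The Area Theorem for MIMO Channels

In the linear precoding and iterative LMMSE detection (LP-LMMSE) scheme of [1], blocks of $J$ coded symbols are spread over the channel eigenmodes by a discrete Fourier transform (DFT). The receiver alternates between an LMMSE estimator and an *a posteriori* probability (APP) decoder.

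Let $d_1,\dots,d_N$ be the eigenmode gains after power allocation, and let $\sigma^2$ be the noise variance. With natural logarithms, put

$$C(v)=\frac1N\sum_{n=1}^N\log\Big(1+\frac{v\,d_n^2}{\sigma^2}\Big).\tag{1}$$

The main result of [1], its Theorem 1, states that the rate $C(1)$ per antenna is achievable as $J\to\infty$ when the transfer curves of the two processors are matched.

The proof in [1] has three parts.

1. The residual interference is shown to be asymptotically Gaussian. This uses Lyapunov's central limit theorem, a special ordering of the singular values, and a fourth-power estimate for Fourier coefficients.
2. Superposition codes are fitted under a prescribed transfer curve. This uses Shannon's coding theorem, the transfer function of a long random code, and a low-SNR expansion of mutual information. An integration by parts then turns the limiting rate into an area.
3. The area is evaluated for the matched curve, by a substitution and a limit at a singular endpoint.

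### B. Contributions of This Paper

Our proof rests on one identity. Suppose that the feedback leaves an error variance $v$, and let $\tau(v)$ be the noise variance at the estimator output. Then the total uncancelled power is

$$v+\tau(v)=1/C'(v).$$

A random QPSK layer of power $\delta$, inside a signal of total power $T$, can be decoded by correlation at any rate below $\delta/T$. The rest of the signal need not be Gaussian. A layer decoded at level $v$ can therefore carry any rate below $\delta C'(v)$, and these rates form a Riemann sum for $C(1)$.

This removes parts 1 and 3 altogether and reduces part 2 to the inequality $\cosh t\le e^{t^2/2}$. The only probabilistic tools are Markov's and Chebyshev's inequalities and the union bound. Neither the limit $J\to\infty$ nor the ordering of the singular values is needed.

### C. Comparisons with Existing Proofs

The area method descends from [2] and [3]. Its multiuser extension [4] relies on the superposition-code lemma of part 2. The extension to orthogonal approximate message passing [5] relies on state evolution and the relation between mutual information and MMSE. We know of no later treatment that shortens the proof in [1].

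Several of the ideas below are due to others.

* Bounding the APP decoder of a layered code by successive decoding is the idea of [1, Appendix B]. Summing many weak discrete layers to approach Gaussian capacity appears in [6].
* The closest construction is that of Chen, Li, and Collins [7] for intersymbol-interference channels. They combine many binary layers, possibly of equal power, with LMMSE equalization and hard cancellation. That paper models the equalizer noise as Gaussian and omits the proofs of its optimality theorems.
* The identity above is an infinitesimal form of the known optimality of MMSE successive decoding (cf. [8]).
* Lapidoth [9] showed that the rate of a Gaussian codebook under nearest-neighbor decoding depends on the noise only through its power. Correlation decoding of random binary codes is analyzed in [10]. The tail bound that we use, and reprove, is Hoeffding's [11].

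Our contribution is to combine these ideas into a complete proof of the theorem of [1] that never identifies the distribution of the interference.

## II. SYSTEM MODEL AND ITERATIVE LMMSE DETECTION

This section recalls the setting of [1].

### A. Precoded Channel

A codeword $x'$ has $m=KJ$ symbols of zero mean and unit power, where $J$ is a multiple of $N$. It is interleaved and cut into $K$ blocks. Primes mark frame-length vectors in the order seen by the decoder.

After precoding and a unitary transformation at the receiver, each block $x$ is observed as

$$y=Ax+\eta,\qquad A=DF,\qquad \eta\sim\mathcal{CN}(0,\sigma^2I).\tag{2}$$

Here $F$ is the unitary $J$-by-$J$ DFT matrix. The matrix $D$ is diagonal, possibly rectangular, and the diagonal of $D^HD$ lists each $d_n^2$ exactly $J/N$ times, in any order. We assume that some $d_n\neq0$, since otherwise $C(1)=0$.

### B. LMMSE Estimation

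The decoder supplies a mean vector $\bar x$ and an error variance $v\in[0,1]$. Initially $\bar x=0$ and $v=1$. With $\Sigma=vAA^H+\sigma^2I$, the estimator computes

$$\hat x=\bar x+vA^H\Sigma^{-1}(y-A\bar x),\qquad \mu_i=v-v^2\big[A^H\Sigma^{-1}A\big]_{ii}.\tag{3}$$

It passes on the extrinsic mean $b_i$ and variance $u_i$ defined by

$$\frac1{u_i}=\frac1{\mu_i}-\frac1v,\qquad \frac{b_i}{u_i}=\frac{\hat x_i}{\mu_i}-\frac{\bar x_i}{v}.\tag{4}$$

At $v=0$, these are defined by continuity.

### C. Basic Assumptions

The theorem of [1] is stated under three assumptions, which we keep. The first two model an ideal interleaver.

*Assumption 1:* At the estimator, the pairs consisting of a symbol $x_i$ and its feedback message are independent and identically distributed (i.i.d.) and independent of $\eta$. Each $x_i$ is uniform on a finite constellation, $\bar x_i$ is its conditional mean given the message, and $v=\mathrm E|x_i-\bar x_i|^2$.

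*Assumption 2:* At the decoder, $b'$ is the output of a memoryless channel with input $x'$. Its transition law is that of $b_i$ given $x_i$.

*Assumption 3:* The decoder computes exact posteriors for this channel. In particular, it returns

$$\bar x'_i=\mathrm E[x'_i\mid b'_{-i}],\qquad v=\mathrm E|x'_i-\bar x'_i|^2,\tag{5}$$

where $b'_{-i}$ is $b'$ without its $i$th entry. Its final decision is the most probable message.

As in [1, Appendix B], the codebooks are random and known to the receiver. Posteriors are conditioned on them. All other probabilities and expectations, including those in the assumptions, are averaged over them. Transmitted messages are uniformly distributed.

### D. SINR-Variance Transfer Chart

Lemma 1 will show that $u_i$ does not depend on $i$. Write $\tau(v)=u_i$. The transfer function of the estimator is its output signal-to-interference-plus-noise ratio (SINR), $\phi(v)=1/\tau(v)$.

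The transfer function $\psi_m(\rho)$ of a length-$m$ code is the variance in (5) when $b'-x'$ is independent white Gaussian noise of variance $1/\rho$. The matched curve of [1, (24)] is

$$\psi^*(\rho)=\inf\{v\in(0,1]:\phi(v)\le\rho\},\qquad \inf\emptyset=1.\tag{6}$$

It equals $1$ below $\phi(1)$, equals $0$ from $\phi(0)$ onward, and inverts $\phi$ in between. In [1, Lemma 2], matching is realized by codes whose limiting transfer functions lie on or below this curve. We use matching in the same sense.

Let $v^{(t)}$ be the feedback variance after $t$ iterations, with $v^{(0)}=1$. In [1], the limit $J\to\infty$ is described by the chart recursion

$$v^{(t+1)}=\psi_m\big(\phi(v^{(t)})\big).\tag{7}$$

Our proof covers both (7) and the iteration (3)–(5) itself.

## III. CHARACTERIZATION OF THE LOCAL PROCESSORS

### A. Characterization of the Estimator

*Lemma 1:* Let the errors $e_i=x_i-\bar x_i$ be independent of one another and of $\eta$, with mean zero and variance $v$.

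(i) We have $b_i=x_i+n_i$, where $n_i$ is a linear function of $\eta$ and $\{e_k\}_{k\ne i}$. It has mean zero and variance $u_i=\tau(v)$, and

$$v+\tau(v)=1/C'(v).\tag{8}$$

(ii) The function $\tau$ is continuous and nondecreasing.

(iii) If $|e_k|\le B$ for all $k$, then $\mathrm E|n_i|^4\le B^2\tau(v)+5\tau(v)^2$.

The proof is in Appendix A.

### B. Code Construction

Fix an integer $L\ge1$, put $\delta=1/L$, and choose rates

$$0<R_\ell<\delta\,C'(\ell\delta),\qquad \ell=1,\dots,L.\tag{9}$$

Layer $\ell$ has $\lceil e^{mR_\ell}\rceil$ words of length $m$. All entries are drawn independently, those of layer $\ell$ uniformly from the QPSK set

$$e^{\mathrm j\theta_\ell}\sqrt{\delta/2}\,\{\pm1\pm\mathrm j\}.$$

The message selects one word $c_\ell$ from each layer, and the codeword is

$$x'=c_1+\dots+c_L.$$

The code rate is at least $\sum_\ell R_\ell$. Each symbol has mean zero, unit power, and modulus at most $\sqrt L$. By symmetry, the variance in (5) does not depend on $i$.

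The phases serve only to make the $4^L$ possible sums distinct, so that each symbol is uniform on its constellation. Given the earlier phases, this excludes only finitely many values of $\theta_\ell\in[0,2\pi)$.

From now on, limits are taken as $m\to\infty$ with $L$ and the rates fixed.

### C. Characterization of the Decoder

We first treat one layer.

*Lemma 2:* Fix the transmitted message. Let $r\in\mathbb C^m$ be independent of the unsent words of layer $\ell$. Suppose that

$$\frac1m\mathrm{Re}(c_\ell^Hr)=\delta+o(1),\qquad \frac1m\|r\|^2\le\frac1{C'(\ell\delta)}+o(1),\tag{10}$$

where the $o(1)$ terms tend to zero in probability. Then, with probability tending to one, $c_\ell$ is the unique word $c$ of that layer that maximizes $\mathrm{Re}(c^Hr)$.

The proof is in Appendix B. Applying Lemma 2 layer by layer gives a bound on the APP decoder.

*Lemma 3:* Let $1\le k\le L$ and $b'=x'+n'$. Suppose that $n'$ is independent of the message and the codebooks, and has i.i.d. zero-mean entries whose law may depend on $m$. Suppose also that their fourth moments are bounded and their variance is at most $\tau(k\delta)+o(1)$.

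Then the variance in (5) is at most $(k-1)\delta+o(1)$. If $k=1$, the probability that the final decision is wrong tends to zero.

The proof is in Appendix C.

## IV. ACHIEVABLE RATE AND AREA PROPERTY

### A. Achievable Rate

We can now state [1, Theorem 1], with the matching and the reliability made explicit.

*Theorem 1:* Under Assumptions 1–3, the LP-LMMSE scheme achieves the rate

$$C(1)=\frac1N\sum_{n=1}^N\log\Big(1+\frac{d_n^2}{\sigma^2}\Big).$$

More precisely, let $R<C(1)$, and take any $L$ with $C(1/L)<C(1)-R$. The rates in (9) can be chosen with $\sum_\ell R_\ell>R$, and the resulting code has the following properties.

(i) *Matching:* $\limsup_m\psi_m(\rho)\le\psi^*(\rho)$ for every $\rho>0$.

(ii) *Reliability:* $v^{(L)}\to0$, and the message error probability after $L$ iterations tends to zero. This holds for the iteration (3)–(5), whether $J$ is fixed or grows with $m$. It also holds for the chart recursion (7).

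The proof is in Appendix D. Since $C(1/L)\le C'(0)/L$, the rate loss with $L$ iterations is $O(1/L)$. With water-filling power allocation, $C(1)$ is the channel capacity per antenna, so [1, Corollary 1] follows.

### B. Area Property

The proof does not use the area that [1] assigns to the matched curve, but (8) also gives its value. Integrate $(1+\rho v)^{-2}$ over the region under $\psi^*$ in the two possible orders:

$$\int_0^\infty\frac{\psi^*(\rho)}{1+\rho\psi^*(\rho)}\,d\rho=\int_0^1\frac{\phi(v)}{1+v\phi(v)}\,dv=\int_0^1C'(v)\,dv=C(1).$$

## V. EXTENSION TO HARD-DECISION FEEDBACK

This section is not needed for Theorem 1. That theorem, like its counterpart in [1], assumes ideal interleaving and exact posteriors. Both idealizations can be dropped if the decoder is simplified to a multistage receiver of the kind proposed in [7].

For $\ell=L,\dots,1$, let $\bar x'$ be the sum of the words already decided. Run (3)–(4) with $v=\ell\delta$, and decide layer $\ell$ by maximizing $\mathrm{Re}\big(c^H(b'-\bar x')\big)$ over its words $c$.

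*Theorem 2:* Fix $J$, and use the code of Section III.B with this receiver on the channel (2). Without Assumptions 1–3, the average message error probability tends to zero as $K\to\infty$. Hence this receiver also achieves $C(1)$.

The proof is in Appendix E.

## VI. CONCLUSIONS

The LP-LMMSE scheme is information lossless because the uncancelled power at the estimator output is $1/C'(v)$. Each layer of power $\delta$ carries close to $\delta C'(v)$ nats, and each iteration removes one more layer. Gaussianity of the residual interference makes likelihoods convenient to compute, but the achievable rate does not depend on it.

## APPENDIX A
### PROOF OF LEMMA 1

Put $g_n=d_n^2/(\sigma^2+vd_n^2)$ and $g=N^{-1}\sum_ng_n=C'(v)$. Consider

$$G=A^H\Sigma^{-1}A=F^H\big[D^H(vDD^H+\sigma^2I)^{-1}D\big]F.$$

The bracketed matrix is diagonal and lists each $g_n$ exactly $J/N$ times. Every entry of $F$ has modulus $J^{-1/2}$, so $G_{ii}=g$ for all $i$. Thus $\mu_i=v(1-vg)$, and (4) becomes

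$$u_i=\frac1g-v,\qquad b-\bar x=\frac1gA^H\Sigma^{-1}(Ae+\eta).\tag{A1}$$

The first equation is (8). In the second, the coefficient of $e_i$ in row $i$ is $G_{ii}/g=1$. Hence $b_i-\bar x_i=e_i+n_i$, that is, $b_i=x_i+n_i$, with

$$n_i=\sum_{k\ne i}\frac{G_{ik}}g\,e_k+\frac1g\big[A^H\Sigma^{-1}\eta\big]_i.\tag{A2}$$

Since $Ae+\eta$ has covariance $\Sigma$, the vector $b-\bar x$ has covariance $G/g^2$. As $e_i$ and $n_i$ are independent, $v+\mathrm E|n_i|^2=1/g$. This proves (i).

For (ii), differentiate (8) and apply the Cauchy–Schwarz inequality:

$$\tau'(v)=\frac{N^{-1}\sum_ng_n^2}{\big(N^{-1}\sum_ng_n\big)^2}-1\ge0.$$

For (iii), view (A2) as a sum of independent zero-mean terms $Z_k$. Expanding the fourth power gives

$$\mathrm E|n_i|^4\le\sum_k\mathrm E|Z_k|^4+3\tau(v)^2.$$

The matrix $G$ is positive semidefinite, so $|G_{ik}|\le g$. The interference terms are therefore bounded by $B$ and contribute at most $B^2\tau(v)$ to the sum. The Gaussian term contributes at most $2\tau(v)^2$. ∎

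## APPENDIX B
### PROOF OF LEMMA 2

By (9), we can choose $0<a<\delta$ and $T>1/C'(\ell\delta)$ such that $R_\ell<a^2/(\delta T)$.

Let $c$ be an unsent word. Given $r$, the score $\mathrm{Re}(c^Hr)$ is a sum of $2m$ terms $\pm w_p$ with independent fair signs, where $\sum_pw_p^2=\delta\|r\|^2/2$. Whenever $\|r\|^2\le mT$,

$$\Pr\{\mathrm{Re}(c^Hr)\ge ma\mid r\}\overset{(a)}{\le}e^{-\lambda ma}\prod_p\cosh(\lambda w_p)\overset{(b)}{\le}e^{-\lambda ma+\lambda^2\delta mT/4}\overset{(c)}{=}e^{-ma^2/(\delta T)},$$

where step (a) is Markov's inequality, step (b) uses $\cosh t\le e^{t^2/2}$, and step (c) takes $\lambda=2a/(\delta T)$.

There are at most $e^{mR_\ell}$ unsent words. The failure probability is therefore at most

$$\Pr\{\mathrm{Re}(c_\ell^Hr)\le ma\}+\Pr\{\|r\|^2>mT\}+e^{m(R_\ell-a^2/(\delta T))}.$$

The first two terms vanish by (10), and the third by the choice of $a$ and $T$. ∎

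## APPENDIX C
### PROOF OF LEMMA 3

The conditional mean minimizes the mean-square error. It is therefore enough to exhibit one good estimate of $x'_i$ from $b'_{-i}$.

Decide the layers $\ell=L,\dots,k$ in turn. At each step, subtract the words already decided from $b'$, set the $i$th entry to zero, and choose the word of largest correlation.

Fix the transmitted message. Up to and including the first wrong decision, the vector used for layer $\ell$ coincides with

$$r=c_1+\dots+c_\ell+n'\quad\text{with its $i$th entry set to zero}.$$

We analyze this $r$ without conditioning on earlier decisions. It is independent of the unsent words. The pairs $(c_{\ell,p},r_p)$, $p\ne i$, are i.i.d. with bounded fourth moments. They satisfy $\mathrm E[c_{\ell,p}^*r_p]=\delta$ and

$$\mathrm E|r_p|^2\le\ell\delta+\tau(k\delta)+o(1)\overset{(a)}{\le}\ell\delta+\tau(\ell\delta)+o(1)\overset{(b)}{=}\frac1{C'(\ell\delta)}+o(1),$$

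where step (a) uses $\ell\ge k$ and Lemma 1(ii), and step (b) is (8). Chebyshev's inequality now gives (10). By Lemma 2 and a union bound over the layers, the probability $\varepsilon_m$ of any wrong decision tends to zero. By symmetry, $\varepsilon_m$ can be bounded independently of the message.

Estimate $x'_i$ by the sum of the $i$th entries of the decided words. If all decisions are right, the error is $c_{1,i}+\dots+c_{k-1,i}$, whose power is $(k-1)\delta$. In every case the error has modulus at most $2\sqrt L$. The mean-square error is thus at most

$$(k-1)\delta+4L\varepsilon_m.$$

For $k=1$, this procedure recovers the whole message with probability at least $1-\varepsilon_m$. Choosing the most probable message does at least as well. ∎

## APPENDIX D
### PROOF OF THEOREM 1

*Rate.* Since $C$ is concave and increasing,

$$\sum_{\ell=1}^L\delta C'(\ell\delta)\ge\sum_{\ell=1}^L\big[C((\ell+1)\delta)-C(\ell\delta)\big]\ge C(1)-C(\delta)>R.$$

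The rates in (9) can therefore be chosen with sum above $R$. A suitable $L$ exists because $C(\delta)\to0$ as $\delta\to0$.

*Matching.* Let $v\in(0,1]$ satisfy $\phi(v)\le\rho$, and put $k=\lceil v/\delta\rceil$. Then $1/\rho\le\tau(v)\le\tau(k\delta)$. Lemma 3 with Gaussian noise gives

$$\limsup_m\psi_m(\rho)\le(k-1)\delta<v.$$

Taking the infimum over $v$ proves (i). If there is no such $v$, then $\psi_m(\rho)\le1=\psi^*(\rho)$.

*Reliability.* We show by induction that

$$v^{(t)}\le(L-t)\delta+o(1),\qquad t=0,\dots,L.$$

This holds for $t=0$. Suppose that it holds for some $t<L$, and put $k=L-t$.

By Lemma 1(i) and Assumptions 1 and 2, the decoder next sees $x'$ in independent i.i.d. noise of mean zero and variance $\tau(v^{(t)})$. By Lemma 1(ii), this variance is at most $\tau(k\delta)+o(1)$. By Lemma 1(iii) with $B=2\sqrt L$, the fourth moment is at most $4L\tau(1)+5\tau(1)^2$, for all $J$ and $m$. The Gaussian noise in (7) obeys the same bounds.

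In either case, Lemma 3 gives $v^{(t+1)}\le(k-1)\delta+o(1)$, which completes the induction. The $L$th iteration has $k=1$, so Lemma 3 also shows that the message error probability vanishes. ∎

## APPENDIX E
### PROOF OF THEOREM 2

Fix the message and the interleaver. Up to and including the first wrong decision, stage $\ell$ coincides with a stage supplied with the true sum $\bar x'=c_{\ell+1}+\dots+c_L$.

For that stage, the error $x'-\bar x'=c_1+\dots+c_\ell$ has i.i.d. zero-mean entries of variance $\ell\delta$, by the construction of the code. Lemma 1 therefore applies with no further assumption. For $r=b'-\bar x'$, it gives

$$\mathrm E[c_{\ell,i}^*r_i]=\delta,\qquad \mathrm E|r_i|^2=1/C'(\ell\delta).$$

The $K$ blocks are i.i.d., so the law of large numbers yields (10). Moreover, $r$ is independent of the unsent words. Lemma 2 and a union bound over the $L$ stages show that the error probability vanishes. The rate was computed in Appendix D. ∎
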